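\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist{nosep,leftmargin=2.4em}
\setlist[enumerate]{label=\textup{(\arabic*)},ref=\arabic*}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\GI}{\mathcal{GI}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Inj}{\operatorname{Inj}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Mod}{\mathrm{Mod}}
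\newcommand{\Gl}{\operatorname{Gl}}
\newcommand{\dlim}{\varprojlim\nolimits}

\title[A countable criterion for Gorenstein injective covers]{A countable criterion for the existence of Gorenstein injective covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
Hua, Li and Zhang proved that the Gorenstein injective objects of a locally finitely generated Grothendieck category form a covering class exactly when they are closed under coproducts. They asked whether countable coproducts suffice for modules over a ring. We prove in ZFC that they do. The same holds in every locally finitely generated Grothendieck category whose Gorenstein injective objects are closed under products. We also extend their characterisation to all Grothendieck categories. Finally, we show that neither hypothesis of the countable criterion can be removed, and we determine, for categories linear over a field, the uncountable cardinals at which closure under coproducts can first fail.
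\end{abstract}
\maketitle

\section{Introduction}

Relative homological algebra builds its resolutions from the covers and envelopes of Auslander--Smal\o\ \cite{AS} and Enochs \cite{En}. For the class $\GI$ of Gorenstein injective objects of Enochs--Jenda \cite{EJ}, envelopes exist in great generality. \v Saroch--\v S\v tov\'\i\v cek \cite{SS} constructed them over every ring, and Estrada--Gillespie \cite{EG} in every Grothendieck category with a generating set in ${}^\perp\GI$.

Covers are more restrictive. Iacob \cite{Ia} showed that $\GI(R)$ is covering if and only if it is closed under direct limits. Hua, Li and Zhang \cite[Theorem~A]{HLZ} extended this to a locally finitely generated Grothendieck category with a generator $U$, and showed that closure under $|\End(U)|$-indexed coproducts is enough. They also found a commutative Noetherian ring over which these conditions fail. In \cite[Question~3.23]{HLZ} they ask whether, over a ring, closure under \emph{countable} coproducts is enough, and they announce a positive answer under $V=L$.

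In this paper we remove the finiteness hypothesis from their theorem, answer their question in ZFC, and find the limits of the answer.

\begin{maintheorem}\label{thm:A}
For an arbitrary Grothendieck category $\A$ with a generator $U$, the following are equivalent.
\begin{enumerate}
\item $\GI(\A)$ is covering.
\item $\GI(\A)$ is precovering.
\item $\GI(\A)$ is special covering.
\item $\GI(\A)$ is special precovering.
\item $\GI(\A)$ is closed under filtered colimits.
\item $\GI(\A)$ is closed under coproducts.
\item $\GI(\A)$ is closed under coproducts of $|\End_\A(U)|$ objects.
\item Coproducts of injective objects are injective, and $K_{\mathrm{tac}}(\Inj\A)\hookrightarrow K(\Inj\A)$ has a right adjoint.
\end{enumerate}
\end{maintheorem}

If $\A$ is locally finitely generated, the first clause of (8) says that $\A$ is locally Noetherian, and we recover \cite[Theorem~A]{HLZ}. The proof given there takes place in the locally Noetherian setting. No such reduction is possible in general: a nonzero spectral category without simple objects satisfies (1) and is not locally Noetherian.

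Our main result replaces the cardinal in (7) by $\aleph_0$.

\begin{maintheorem}\label{thm:B}
Let $\A$ be a locally finitely generated Grothendieck category such that $\GI(\A)$ is closed under products. Then \textup{(1)--(8)} are equivalent to each of the following.
\begin{enumerate}[start=9]
\item $\GI(\A)$ is closed under countable coproducts.
\item $G^{(\mathbb N)}\in\GI(\A)$ for every $G\in\GI(\A)$.
\end{enumerate}
\end{maintheorem}

\begin{maincorollary}\label{cor:C}
Conditions \textup{(1)--(10)} are equivalent for modules over any ring, for quasi-coherent sheaves on any Noetherian scheme, and for any locally finitely generated Grothendieck category with a generating set in ${}^\perp\GI$.

If $R$ is right Noetherian and $\GI(R)$ is not covering, then there is $G\in\GI(R)$ such that $G^{(\mathbb N)}$ has infinite Gorenstein injective dimension and no Gorenstein injective precover.
\end{maincorollary}

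Thus every Noetherian ring without Gorenstein injective covers behaves like the ring of \cite[Example~B]{HLZ}.

Write $\sigma(\A)$ for the least cardinal $\mu$ such that $\GI(\A)$ is not closed under $\mu$-indexed coproducts, and put $\sigma(\A)=\infty$ if there is none. Grouping summands shows that $\sigma(\A)$ is an infinite regular cardinal or $\infty$. To prove Theorem~\ref{thm:B}, we first show that if $\sigma(\A)$ is an uncountable cardinal, then it is measurable. This adapts \L o\'s's argument from the theory of slender groups \cite[Chapter~III]{EM}, and already settles the case $V=L$. We then show that $\sigma(\A)$ is not weakly compact. This uses the vanishing of certain derived limits, which Bergfalk and Lambie-Hanson \cite[Theorem~3.4]{BLH} proved for coefficient groups smaller than the cardinal; we need it, and prove it, for all coefficients. Since measurable cardinals are weakly compact, no set-theoretic hypothesis remains.

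One might hope that countable coproducts suffice in every Grothendieck category, or at least in every locally finitely generated one. Both statements are false.

\begin{maintheorem}\label{thm:D}
Let $k$ be a field and $\kappa$ an uncountable regular cardinal.
\begin{enumerate}
\item There is a $k$-linear Grothendieck category $\A$ such that $\GI(\A)$ is closed under products and $\sigma(\A)=\kappa$.
\item There is a locally finitely generated $k$-linear Grothendieck category $\A$ with $\sigma(\A)=\kappa$ if and only if
\begin{equation}\label{eq:star}
\dlim^p_{\alpha<\kappa}W^{(\kappa\setminus\alpha)}\ne0\quad\text{for some $k$-vector space $W$ and some $p\geq 0$.}\tag{$*$}
\end{equation}
In that case $\A$ can be chosen locally finite.
\item Condition \eqref{eq:star} holds if $\kappa=\aleph_n$ with $1\leq n<\omega$, and fails if $\kappa$ is weakly compact. Under $V=L$ it holds whenever $\kappa$ is not weakly compact.
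\end{enumerate}
\end{maintheorem}

Taking $\kappa=\aleph_1$ shows, in ZFC, that neither hypothesis of Theorem~\ref{thm:B} can be dropped.

Section~\ref{sec:prelim} collects the results we quote. Section~\ref{sec:A} proves Theorem~\ref{thm:A}, Section~\ref{sec:B} proves Theorem~\ref{thm:B} and Corollary~\ref{cor:C}, and Section~\ref{sec:D} constructs the examples of Theorem~\ref{thm:D}.

\section{Preliminaries}\label{sec:prelim}

We work in ZFC. Modules are right modules and $\A$ is a Grothendieck category. It is \emph{locally finite} if it is generated by objects of finite length. If $\A$ is locally finitely generated, then it is locally Noetherian if and only if countable coproducts of injectives are injective, and then all coproducts of injectives are injective; see \cite[\S\S2.1, 3.2]{HLZ}.

\subsection{Gorenstein injective objects}
A complex $T$ of injectives is \emph{totally acyclic} if $T$ and all $\Hom_\A(E,T)$, with $E$ injective, are acyclic. We write $\CC=\CC(\A)$ for the class of these complexes, and put
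\[
\mathcal T=K(\Inj\A),\qquad \mathcal S=K_{\mathrm{tac}}(\Inj\A).
\]
Thus $\mathcal S$ is the thick subcategory of $\mathcal T$ with objects $\CC$. The class $\GI(\A)$ consists of the objects isomorphic to $Z^0T$ with $T\in\CC$. It is closed under extensions and summands, and an acyclic complex of injectives lies in $\CC$ if and only if its cycles lie in $\GI(\A)$ \cite[\S2.3]{HLZ}. By the usual comparison argument, any morphism $Z^0T\to Z^0T'$ with $T,T'\in\CC$ is induced by a chain map.

\begin{lemma}\label{lem:transfer}
Let $\mu$ be a cardinal.
\begin{enumerate}
\item $\GI(\A)$ is closed under $\mu$-indexed coproducts if and only if $\CC$ is. In that case so is $\Inj\A$.
\item $\GI(\A)$ is closed under products if and only if $\CC$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
Both ``if'' parts follow by applying $Z^0$.

(1) We argue as in \cite[Lemma~3.2]{HLZ}. Let $M=\coprod_{i<\mu}E_i$ with $E_i$ injective, and write $M=Z^0T$ with $T\in\CC$. Each $E_i\to M$ lifts to $T^{-1}$, so $M$ is a summand of $T^{-1}$ and is injective. Hence a $\mu$-indexed coproduct of members of $\CC$ is an acyclic complex of injectives with Gorenstein injective cycles.

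(2) Let $T$ be a product of members of $\CC$. Its terms are injective, and $\Hom_\A(E,T)$ is acyclic for injective $E$. Since $Z^nT\in\GI(\A)$, there is an epimorphism $E\to Z^nT$ with $E$ injective. It lifts to $T^{n-1}$, so $T$ is acyclic.
\end{proof}

If $\Inj\A$ is closed under coproducts, then $\mathcal T$ has degreewise coproducts, and so its idempotents split. If $\A$ is locally Noetherian, then $\mathcal T$ is compactly generated, and $X\in\mathcal T$ is zero as soon as $\Hom_\A(M,X)$ is acyclic for all Noetherian $M$ \cite[Lemma~2.1 and Proposition~2.3]{Kr05}.

\subsection{Covers and adjoints}\label{sub:covers}
Let $\mathcal F$ be a class of objects. A morphism $p:F\to M$ with $F\in\mathcal F$ is an \emph{$\mathcal F$-precover} if all morphisms from $\mathcal F$ to $M$ factor through it. It is a \emph{cover} if moreover $pa=p$ forces $a$ to be invertible, and it is \emph{special} if $\Ext^1(\mathcal F,\ker p)=0$. As in \cite{HLZ}, $p$ need not be epic. Preenvelopes are defined dually. We use two existence theorems.
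\begin{itemize}
\item (El Bashir \cite[Theorem~3.2]{ElB}.) Let $\mathcal F$ be a class in a Grothendieck category, closed under coproducts and directed colimits. If all its members are directed colimits of objects from a fixed subset of $\mathcal F$, then $\mathcal F$ is covering.
\item (Neeman \cite[Proposition~1.4]{Ne}.) In a triangulated category with split idempotents, the inclusion of a thick precovering subcategory has a right adjoint. Dually, the inclusion of a thick preenveloping subcategory has a left adjoint.
\end{itemize}

\subsection{Derived limits}\label{sub:lim}
For an inverse system $S$ of abelian groups over a linearly ordered set, the groups $\dlim^pS$ are the cohomology of the standard complex with terms
\[
C^p(S)=\prod_{\alpha_0<\dots<\alpha_p}S_{\alpha_0};
\]
see \cite[\S4]{Je}. A constant system has $\dlim^p=0$ for $p>0$. By Mitchell's \emph{cofinality theorem} \cite{Mi}, restriction along an order-preserving map of directed sets with cofinal image induces isomorphisms on all $\dlim^p$. We call $S$ \emph{null} if $\dlim^pS=0$ for all $p\geq0$.

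The \emph{tail system} of a family $(A_i)_{i<\kappa}$ of abelian groups is
\[
\alpha\longmapsto\bigoplus_{\alpha\leq i<\kappa}A_i\qquad(\alpha<\kappa),
\]
with the inclusions as transition maps. It is a summand of the system $W^{(\kappa\setminus\alpha)}$ for $W=\bigoplus_iA_i$. Hence \eqref{eq:star} says that some tail system of $k$-vector spaces over $\kappa$ is not null.

An uncountable cardinal $\kappa$ is \emph{measurable} if it carries a nonprincipal $\kappa$-complete ultrafilter. It is \emph{weakly compact} if, for each finite $m$, every colouring of its $m$-element subsets with finitely many colours has a homogeneous set of cardinality $\kappa$. Measurable cardinals are weakly compact \cite[\S7]{Ka}.

\section{The covering property in an arbitrary Grothendieck category}\label{sec:A}

Fix a generator $U$, and put $R=\End_\A(U)$ and $\rho=|R|+\aleph_0$. By the Gabriel--Popescu theorem \cite[X.4]{St}, the functor $\Gamma=\Hom_\A(U,-):\A\to\Mod_R$ is fully faithful and has an exact left adjoint $Q$. In particular $Q\Gamma\cong\mathrm{Id}$, and $\Gamma$ preserves injectives. For a submodule $P\subseteq\Gamma X$, we identify $QP$ with the subobject $\sum_{x\in P}\im x$ of $X$. We call an object \emph{small} if it is isomorphic to $QP$ for a module $P$ with $|P|\leq\rho$.

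Subsection~\ref{sub:size} finds a substitute for the decomposition of injectives into indecomposables. Subsections~\ref{sub:LS} and~\ref{sub:filtered} verify the hypotheses of El Bashir's theorem, and Subsection~\ref{sub:proofA} assembles the proof.

\subsection{The size of injective objects}\label{sub:size}

\begin{lemma}\label{lem:small}
A morphism from a small object to a coproduct factors through a subcoproduct with at most $\rho$ summands. Hence $\Inj\A$ is closed under coproducts if it is closed under $\rho$-indexed coproducts.
\end{lemma}

\begin{proof}
A small object is a quotient of $U^{(\rho)}$, so it suffices to treat a morphism $f:U\to\coprod_iY_i$. The preimages of the finite subcoproducts have union $U$, and each is generated by $U$. So $U$ is the sum of the images of those $r\in R$ for which $fr$ factors through a finite subcoproduct. This proves the first assertion. Every subobject $K\cong Q\Gamma K$ of $U$ is small, so the second follows from Baer's criterion \cite[V.2.9]{St}.
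\end{proof}

The next lemma takes the place of the ascending chain condition.

\begin{lemma}\label{lem:acc}
Suppose that $\Inj\A$ is closed under coproducts. Let $K=\sum_{i\in I}L_i$ be a proper subobject of $X$. Then there are a finite set $s\subseteq I$ and a subobject $Y\subseteq X$ with $Y\not\subseteq K$ and $Y\cap K=\sum_{i\in s}L_i$.
\end{lemma}

\begin{proof}
We use induction on $\mu=|I|$. If $\mu$ is finite, take $Y=X$. Otherwise identify $I$ with $\mu$, and for $\alpha\leq\mu$ put
\[
K_\alpha=\sum_{i<\alpha}L_i,\qquad J_\alpha=\coprod_{i<\alpha}E_i,
\]
where $E_i$ is an injective envelope of $K_{i+1}/K_i$. Each $J_\alpha$ is injective.

We define compatible morphisms $g_\beta:K_\beta\to J_\beta$ by recursion, taking unions at limits. The components of $g_{\beta+1}$ are an extension $K_{\beta+1}\to J_\beta$ of $g_\beta$ and the canonical map $K_{\beta+1}\to E_\beta$. Then $g_{\beta+1}^{-1}(J_\beta)=K_\beta$, and by induction $g_\beta^{-1}(J_\alpha)=K_\alpha$ for all $\alpha\leq\beta\leq\mu$.

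Extend $g_\mu$ to $g:X\to J_\mu$. Since $X=\bigcup_{\alpha<\mu}g^{-1}(J_\alpha)$, some $X'=g^{-1}(J_\alpha)$ with $\alpha<\mu$ is not contained in $K$. We have $X'\cap K=K_\alpha$. The induction hypothesis for $K_\alpha\subsetneq X'$ gives $s$ and $Y\subseteq X'$. They work for $K$, because $Y\cap K=Y\cap K_\alpha$.
\end{proof}

\begin{proposition}\label{prop:decomp}
If $\Inj\A$ is closed under coproducts, then every injective object is a coproduct of small injective objects.
\end{proposition}

\begin{proof}
We first show that the injective envelope $E$ of a quotient of $U$ is small. Choose a pure submodule $P\subseteq\Gamma E$ with $|P|\leq\rho$ that contains the given map $U\to E$. Then $E'=QP$ is essential in $E$. Suppose that $E'\ne E$, and choose $x:U\to E$ with $K=x^{-1}(E')\ne U$. Put $\mathfrak a=\{r\in R\mid xr\in P\}$. Since $Q$ preserves pullbacks, $K=Q\mathfrak a=\sum_{r\in\mathfrak a}\im r$.

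Lemma~\ref{lem:acc} gives $r_1,\dots,r_m\in\mathfrak a$ and $Y\subseteq U$ with $Y\not\subseteq K$ and $Y\cap K=\sum_j\im r_j$. By purity there is $x'\in P$ with $x'r_j=xr_j$ for all $j$. Put $y=(x-x')|_Y$. As $\im x'\subseteq E'$, we have $y^{-1}(E')=Y\cap K\ne Y$, so $y\neq0$. But $y$ vanishes on $Y\cap K$, so $\im y\cap E'=0$. This contradicts essentiality. Hence $E=QP$ is small.

Now let $I$ be injective. Choose a maximal independent family of nonzero small injective subobjects of $I$. Its sum is injective, so it has a complement in $I$. A nonzero complement would contain the injective envelope of a nonzero quotient of $U$, contrary to maximality.
\end{proof}

\subsection{Totally acyclic subcomplexes of bounded size}\label{sub:LS}
The following is a purity argument of the kind used in \cite{Kr12,EG}. For an infinite cardinal $\lambda$, let $\CC_\lambda$ be a set of representatives of those members of $\CC$ that are isomorphic to $QV$ for a complex $V$ of modules of cardinality at most $\lambda$.

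\begin{lemma}\label{lem:LS}
Suppose that $\Inj\A$ is closed under coproducts. Let $\lambda$ be infinite with $\lambda^\rho=\lambda$, and let $T\in\CC$. Any set of at most $\lambda$ elements of the terms of $\Gamma T$ lies in a subcomplex $V\subseteq\Gamma T$ with $|V|\leq\lambda$ and $QV\in\CC$. Consequently:
\begin{enumerate}
\item $T$ is a directed colimit of members of $\CC_\lambda$;
\item every chain map $X\to T$ with $|\Gamma X|\leq\lambda$ factors through a member of $\CC_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to isomorphism there are at most $2^\rho\leq\lambda$ modules of cardinality at most $\rho$. Each has at most $\lambda$ maps to a module of cardinality at most $\lambda$. Closing off in $\rho^+$ steps, we find a subcomplex $V$ with $|V|\leq\lambda$, containing the given elements, such that for all $n$:
\begin{enumerate}[label=(\alph*)]
\item every map from a right ideal of $R$ to $V^n$ extends to $R$;
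\item if $|P|\leq\rho$, every map $P\to Z^nV$ that lifts to $\Gamma T^{n-1}$ lifts to $V^{n-1}$.
\end{enumerate}
By (a), $V^n$ is a summand of $\Gamma T^n$. Thus $QV^n$ is injective and $V\cong\Gamma QV$. By (b) with $P=R$, the module $H^n(V)$ embeds in $H^n(\Gamma T)$. Applying $Q$ embeds $H^n(QV)$ in $H^n(T)=0$.

Let $QP$ be injective with $|P|\leq\rho$. Then $\Hom_R(P,\Gamma T)\cong\Hom_\A(QP,T)$ is acyclic. By (b), so is $\Hom_R(P,V)\cong\Hom_\A(QP,QV)$. Proposition~\ref{prop:decomp} now gives $QV\in\CC$.

These subcomplexes $V$ form a directed family with union $\Gamma T$, and in (2) one of them contains the image of $\Gamma X$. Applying $Q$ gives both consequences.
\end{proof}

\subsection{From coproducts to filtered colimits}\label{sub:filtered}
We use a bar resolution, as Benson and Krause do for group algebras \cite[\S13]{BK}. Compact generation is not needed.

\begin{proposition}\label{prop:filtered}
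If $\GI(\A)$ is closed under coproducts, then $\Inj\A$, $\CC$ and $\GI(\A)$ are closed under filtered colimits.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:transfer}, all three classes are closed under coproducts. Closure under filtered colimits can be tested on directed systems, and even on continuous well-ordered chains. Likewise, closure under directed unions can be tested on continuous well-ordered unions \cite[1.5--1.7]{AR}.

\emph{Injective objects.} The union of a continuous chain of injective subobjects is the coproduct of its first term and the successive complements, so it is injective. Hence directed unions of injective subobjects are injective. Let $(I_d)_{d\in D}$ be a directed system of injectives. The kernel of $\coprod_dI_d\to\varinjlim I_d$ is the directed union of the kernels of the split epimorphisms $\coprod_{d\leq e}I_d\to I_e$. So it is injective, and $\varinjlim I_d$ is a summand of $\coprod_dI_d$. It follows that a directed colimit of contractible complexes of injectives is contractible, being acyclic with injective cycles.

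\emph{Totally acyclic complexes.} Let $(T_d)_{d\in D}$ be a directed system in $\CC$. Let $B(D)$ be the coproduct totalisation of the bar complex
\[
\cdots\longrightarrow\coprod_{d_0\leq d_1\leq d_2}T_{d_0}\longrightarrow\coprod_{d_0\leq d_1}T_{d_0}\longrightarrow\coprod_{d_0}T_{d_0}.
\]
The subcomplex $B_p$ given by bar degrees at most $p$ is a finite degreewise split extension of members of $\CC$, so it lies in $\CC$. The telescope sequence $0\to\coprod_pB_p\to\coprod_pB_p\to B(D)\to0$ is degreewise split, whence $B(D)\in\CC$.

For $e\in D$, the augmentation $B(D_{\leq e})\to T_e$ has contractible cone: a contraction is given, up to sign, by appending $e$ to each chain. The cone of $B(D)\to\varinjlim T_d$ is the directed colimit of these cones, so it is contractible. Thus $\varinjlim T_d$ is a complex of injectives homotopy equivalent to $B(D)$, and it lies in $\CC$.

\emph{Gorenstein injective objects.} A continuous chain in $\GI(\A)$ lifts along $Z^0$ to a continuous chain in $\CC$. At successors we extend the given morphism to a chain map, and at limits we take the colimit. Since $Z^0$ preserves directed colimits, the colimit of the original chain lies in $\GI(\A)$.
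\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}\label{sub:proofA}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
$(1)\Rightarrow(3)\Rightarrow(4)\Rightarrow(2)\Rightarrow(6)$. These steps are as in \cite{HLZ}. The first is Wakamatsu's lemma, and the next two are trivial. For the last, a precover of a coproduct of Gorenstein injectives splits, because each summand lifts.

$(5)\Leftrightarrow(6)$. A coproduct is the directed colimit of its finite subcoproducts. The converse is Proposition~\ref{prop:filtered}.

$(6)\Rightarrow(1)$ and $(8)$. Put $\lambda=2^\rho$. By Lemma~\ref{lem:transfer}, Lemma~\ref{lem:LS}(1) and Proposition~\ref{prop:filtered}, El Bashir's theorem applies to $\GI(\A)$ with the set $Z^0\CC_\lambda$. This gives (1). It also applies to $\CC$ in the category of complexes. Hence $\mathcal S$ is precovering in $\mathcal T$, and Neeman's theorem gives the right adjoint.

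$(8)\Rightarrow(6)$. If $T\in\mathcal T$ is a coproduct of objects of $\mathcal S$, each summand lifts through the counit at $T$. So $T$ is a retract of an object of $\mathcal S$, and $T\in\mathcal S$.

$(6)\Leftrightarrow(7)$. Only $(7)\Rightarrow(6)$ needs proof. If $R$ is finite, then $\A$ is the module category of a finite ring and (1) holds \cite[Lemma~3.1]{HLZ}. Otherwise $\rho=|R|$, and $\Inj\A$ is closed under coproducts by Lemmas~\ref{lem:transfer} and~\ref{lem:small}. We finish as in \cite[\S3.5]{HLZ}. A coproduct $T$ of members of $\CC$ is an acyclic complex of injectives. A morphism from a small injective to $Z^nT$ lands in the cycles of a subcoproduct with at most $\rho$ summands. That subcoproduct lies in $\CC$, so the morphism lifts to $T^{n-1}$. By Proposition~\ref{prop:decomp}, $T\in\CC$.
\end{proof}

\section{The countable criterion}\label{sec:B}

Subsections~\ref{sub:meas} and~\ref{sub:wc} establish two incompatible properties of an uncountable value of $\sigma(\A)$. Only the first needs closure under products.

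\subsection{An uncountable first failure is measurable}\label{sub:meas}
The following lemma is a version for complexes of the existence theorem for Gorenstein injective preenvelopes in \cite{EGOT}.

\begin{lemma}\label{lem:left}
If $\A$ is locally Noetherian and $\GI(\A)$ is closed under products, then the inclusion $\mathcal S\to\mathcal T$ has a left adjoint.
\end{lemma}

\begin{proof}
Given $X\in\mathcal T$, choose an infinite $\lambda=\lambda^\rho\geq|\Gamma X|$. Form the product of the targets of all chain maps from $X$ to members of $\CC_\lambda$. It lies in $\CC$ by Lemma~\ref{lem:transfer}(2). The canonical map from $X$ to it is an $\mathcal S$-preenvelope by Lemma~\ref{lem:LS}(2). Now apply the dual form of Neeman's theorem.
\end{proof}

\begin{proposition}\label{prop:meas}
Let $\A$ be locally Noetherian with $\GI(\A)$ closed under products. If $\kappa=\sigma(\A)$ is an uncountable cardinal, then it is measurable.
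\end{proposition}

\begin{proof}
Let $L:\mathcal T\to\mathcal S$ be the left adjoint, with unit $\eta$. Choose $T_i\in\CC$ with $T=\coprod_{i<\kappa}T_i\notin\CC$. For $S\subseteq\kappa$ put $T_S=\coprod_{i\in S}T_i$, and let $e_S\in\End(LT)$ be the image under $L$ of the projection of $T$ onto $T_S$. Then $e_Se_{S'}=e_{S\cap S'}$.

Let $(S_\xi)_{\xi<\mu}$ be a partition of $\kappa$ with $\mu<\kappa$. By minimality of $\kappa$, the coproduct $\coprod_\xi LT_{S_\xi}$, formed in $\mathcal T$, lies in $\mathcal S$. It therefore has the universal property of $LT$, and the canonical map $\coprod_\xi LT_{S_\xi}\to LT$ is invertible. For a compact object $C$, the group $A=\Hom_{\mathcal T}(C,LT)$ thus satisfies
\begin{equation}\label{eq:partition}
A=\bigoplus_{\xi<\mu}e_{S_\xi}A .
\end{equation}

Every projection $T\to T_i$ factors through $\eta_T$, so $\Hom_{\mathcal T}(C,\eta_T)$ is injective for all compact $C$. As $\eta_T$ is not invertible, we can fix a compact $C$ for which the image $A_0$ of this map is not all of $A$. By naturality $A_0$ is stable under each $e_S$. It contains each $e_{\{i\}}A$, because $\eta_{T_i}$ is invertible. Hence $A/A_0$ also satisfies \eqref{eq:partition}, and it is annihilated by every $e_{\{i\}}$.

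Choose $0\ne a\in A/A_0$ and put $\mathcal I=\{S\subseteq\kappa\mid e_Sa=0\}$. This family is closed under subsets, contains all singletons, and does not contain $\kappa$. By \eqref{eq:partition}, it is closed under unions of fewer than $\kappa$ sets. By \eqref{eq:partition} with $\mu=\aleph_0$, there is no infinite family of pairwise disjoint sets outside $\mathcal I$. So some $S_*\notin\mathcal I$ is not the union of two disjoint sets outside $\mathcal I$, since repeated splitting would otherwise produce such a family. Then $\{S\subseteq\kappa\mid S\cap S_*\notin\mathcal I\}$ is a nonprincipal $\kappa$-complete ultrafilter.
\end{proof}

\subsection{The first failure is not weakly compact}\label{sub:wc}
The idea is to recover a long coproduct as the homotopy \emph{limit} of its initial segments.

\begin{proposition}\label{prop:holim}
Let $\A$ be locally Noetherian and $\kappa=\sigma(\A)<\infty$. Then some tail system over $\kappa$ is not null. If $\A$ is $k$-linear, it can be taken to consist of $k$-vector spaces.
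\end{proposition}

\begin{proof}
Choose $T_i\in\CC$ with $T=\coprod_{i<\kappa}T_i\notin\CC$. Suppose that, for every Noetherian $M$ and every $q$, the tail system of the groups $A_i=H^q\Hom_\A(M,T_i)$ is null. We derive a contradiction.

For $\alpha<\kappa$, the complexes $T_{<\alpha}=\coprod_{i<\alpha}T_i$ lie in $\CC$, and they form an inverse system under the projections. Let $T'$ be the product totalisation of its standard complex:
\[
(T')^n=\prod_{p\geq0}\ \prod_{\alpha_0<\dots<\alpha_p<\kappa}T_{<\alpha_0}^{\,n-p}.
\]
This is a complex of injectives, and the projections define a chain map $\pi:T\to T'$. For any object $M$, the filtration of $\Hom_\A(M,T')$ by $p$ is complete and exhaustive. Its spectral sequence has
\[
E_2^{p,q}=\dlim^p_{\alpha<\kappa}H^q\Hom_\A(M,T_{<\alpha}).
\]
We use the Eilenberg--Moore comparison theorem \cite[Theorem~5.5.11]{We}: a map of complete exhaustive filtered complexes that is invertible on $E_2$ is a quasi-isomorphism.

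If $M$ is injective, then $E_2=0$, so $\Hom_\A(M,T')$ is acyclic.

If $M$ is Noetherian, then $H^q\Hom_\A(M,T_{<\alpha})=\bigoplus_{i<\alpha}A_i$. Consider the exact sequence of inverse systems
\begin{equation}\label{eq:tail}
0\longrightarrow\bigoplus_{\alpha\leq i<\kappa}A_i\longrightarrow\bigoplus_{i<\kappa}A_i\longrightarrow\bigoplus_{i<\alpha}A_i\longrightarrow0 .
\end{equation}
Its left term is null and its middle term is constant. So $E_2^{p,q}=0$ for $p>0$, and $\pi$ identifies $H^q\Hom_\A(M,T)$ with $E_2^{0,q}$. Place $\Hom_\A(M,T)$ in filtration degree zero. The comparison theorem then shows that $\Hom_\A(M,\pi)$ is a quasi-isomorphism.

As this holds for all Noetherian $M$, the cone of $\pi$ is zero in $\mathcal T$. Hence $\Hom_\A(E,T)$ is acyclic for every injective $E$. Since $T$ is an acyclic complex of injectives, $T\in\CC$, a contradiction.
\end{proof}

The next lemma extends \cite[Theorem~3.4]{BLH} to coefficients of any size.

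\begin{lemma}\label{lem:wc}
If $\kappa$ is weakly compact, then every tail system over $\kappa$ is null.
\end{lemma}

\begin{proof}
The limit of a tail system is the intersection of its terms, which is zero. Let $c$ be a $p$-cocycle of the tail system of $(A_i)$, with $p\geq1$. Extend $c$ to an alternating function $\kappa^{p+1}\to\bigoplus_iA_i$, vanishing on tuples with a repeated entry. Its components satisfy $c_i(\vec\alpha)=0$ for $i<\min\vec\alpha$.

Colour each tuple $\alpha_0<\dots<\alpha_{p+2}$ by the set of those $j\leq p+1$ for which the support of
\[
c(\alpha_0,\dots,\alpha_{j-1},\alpha_{j+2},\dots,\alpha_{p+2})
\]
meets the interval $[\alpha_j,\alpha_{j+1})$. Let $B\subseteq\kappa$ be homogeneous of cardinality $\kappa$. We claim that its colour is empty. Suppose it contains $j$. Choose $\beta_0<\beta_1<\cdots$ in $B$, together with $j$ elements of $B$ below $\beta_0$ and $p+1-j$ elements of $B$ above all the $\beta_n$. The value of $c$ on these $p+1$ elements has support meeting every $[\beta_n,\beta_{n+1})$. This is impossible, as supports are finite. Thus for $\vec\alpha\in B^{p+1}$,
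\begin{equation}\label{eq:gap}
c_i(\vec\alpha)=0\quad\text{if $\beta\leq i<\gamma$ for some $\beta,\gamma\in B$ with no entry of $\vec\alpha$ in $[\beta,\gamma]$.}
\end{equation}

For $i<\kappa$, let $i'$ be the least element of $B$ greater than $i$, and put $i''=(i')'$. Define
\[
b_i(\vec\alpha)=c_i(i'',\vec\alpha)\qquad(\vec\alpha\in B^p).
\]
Then $b_i$ is alternating, and $b_i(\vec\alpha)=0$ for $i<\min\vec\alpha$. The cocycle identity at $(i'',\alpha_0,\dots,\alpha_p)$ says that $db_i=c_i$ on $B$.

It remains to check that $(b_i(\vec\alpha))_i$ has finite support. Suppose that $b_i(\vec\alpha)\ne0$, and let $\alpha$ be the largest entry of $\vec\alpha$ with $\alpha\leq i$. If $i'\ne\alpha'$ and $i'$ is not an entry of $\vec\alpha$, then $\alpha'\leq i<i'$ and no entry of $(i'',\vec\alpha)$ lies in $[\alpha',i']$. This contradicts \eqref{eq:gap}. So $i''$ belongs to the finite set of all $\beta'$ and $\beta''$ with $\beta$ an entry of $\vec\alpha$. For each $\gamma$ in this set, $c(\gamma,\vec\alpha)$ has finite support. Hence only finitely many $i$ occur.

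Thus $c$ restricts to a coboundary on the cofinal set $B$, and its class vanishes by the cofinality theorem.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:B} and Corollary~\ref{cor:C}}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Clearly $(6)\Rightarrow(10)$. For $(10)\Rightarrow(9)$, note that $\coprod_{n\in\mathbb N}G_n$ is a summand of $G^{(\mathbb N)}$ for $G=\prod_nG_n$.

Assume (9). By Lemma~\ref{lem:transfer}, countable coproducts of injectives are injective, so $\A$ is locally Noetherian. If (6) fails, then $\kappa=\sigma(\A)$ is an uncountable cardinal. By Proposition~\ref{prop:meas} it is measurable, hence weakly compact. By Lemma~\ref{lem:wc} every tail system over $\kappa$ is null. This contradicts Proposition~\ref{prop:holim}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
The categories listed are locally finitely generated, so it suffices to show that $\CC$ is closed under products. If there is a generating set in ${}^\perp\GI(\A)$, its coproduct $U$ is a generator such that $\Hom_\A(U,T)$ is acyclic for all $T\in\CC$. This property passes to products and implies acyclicity. The case of modules follows with $U=R$. For a Noetherian scheme, the inclusion $\mathcal S\to\mathcal T$ has a left adjoint by \cite[Lemma~7.3]{Kr05}; see \cite[\S5.4]{HLZ}. So $\mathcal S$ is closed under products.

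Let $R$ be right Noetherian with $\GI(R)$ not covering. By Theorem~\ref{thm:B} there are $T_i\in\CC$, $i\in\mathbb N$, with $\coprod_iT_i\notin\CC$. Put $T=\prod_{i\in\mathbb N,\,n\in\mathbb Z}T_i[n]\in\CC$ and $G=Z^0T$. The acyclic complex of injectives $T^{(\mathbb N)}$ is isomorphic to its shift and has $\coprod_iT_i$ as a summand. So for some injective $E$,
\[
\Ext^j_R(E,G^{(\mathbb N)})\cong H^j\Hom_R(E,T^{(\mathbb N)})\ne0\qquad\text{for all }j\geq1 .
\]
By dimension shifting, $G^{(\mathbb N)}$ has infinite Gorenstein injective dimension. A Gorenstein injective precover of it would split, so none exists.
\end{proof}

\section{Failure of the countable criterion}\label{sec:D}

Fix a field $k$ and an uncountable regular cardinal $\kappa$. All abelian categories and all functors between them in this section are $k$-linear.

\subsection{Outline of the examples}
Both examples come from gluing Grothendieck categories along left exact functors (Subsection~\ref{sub:glue}). In Subsection~\ref{sub:ex1} we glue two spectral categories along a functor that preserves coproducts of fewer than $\kappa$ objects, but not all coproducts. The Gorenstein injectives of the result are its injectives.

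For the locally finite example, Proposition~\ref{prop:realise} lets us impose two extra conditions on totally acyclic complexes. In Subsection~\ref{sub:ex2}, the first condition makes each complex encode a sequence of tail systems over $\kappa$, and the second makes these systems null. Under \eqref{eq:star}, the systems that occur are null exactly when they vanish eventually. This property is preserved by coproducts of fewer than $\kappa$ objects, but not by coproducts of $\kappa$ objects.

\subsection{Gluing}\label{sub:glue}
Let $F:\B\to\E$ be a left exact functor of Grothendieck categories. Its Artin gluing $\Gl(F)$ is the category of pairs $(Y,X)\in\E\times\B$ equipped with a morphism $g:Y\to FX$. Kernels and colimits are computed componentwise, so $\Gl(F)$ is abelian with exact filtered colimits.

\begin{lemma}\label{lem:glue}
Suppose that there is a set $\mathcal X\subseteq\B$ such that each $X\in\B$ is a directed union of subobjects $X'$ isomorphic to members of $\mathcal X$, with $FX=\bigcup FX'$.
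\begin{enumerate}
\item $\Gl(F)$ is a Grothendieck category. It is locally finite if $\E$ is locally finite and the members of $\mathcal X$ have finite length.
\item $(Y,X)$ is injective if and only if $X$ is injective and $g$ is a split epimorphism with injective kernel.
\item For injective $(Y,X)$ and arbitrary $(Y_0,X_0)$, there is a natural exact sequence
\[
0\to\Hom_\E(Y_0,\ker g)\to\Hom\bigl((Y_0,X_0),(Y,X)\bigr)\to\Hom_\B(X_0,X)\to0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The object $(Y,X)$ is the directed union of the $(g^{-1}FX',X')$. Each of these is a sum of subobjects $(Y',X')$ with $Y'$ a quotient of a member of a fixed generating set of $\E$. Such objects form a set up to isomorphism, and have finite length when $Y'$ and $X'$ do.

(2) The functors $J\mapsto(J,0)$ and $I\mapsto(FI,I)$ are right adjoint to the two exact projections, so they preserve injectives. An object satisfying the stated conditions is isomorphic to $(\ker g,0)\oplus(FX,X)$, and so is injective. Conversely, every object embeds in some $(J,0)\oplus(FI,I)$ with $I,J$ injective, and the conditions pass to summands.

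(3) Only surjectivity needs comment, and it holds because $g$ splits.
\end{proof}

\begin{proposition}\label{prop:realise}
Let $\B$ be locally finite, let $N\in\B$, and let $F:\B\to\Mod_k$ be left exact and preserve filtered colimits. Put
\[
\CC(F,N)=\{T\in\CC(\B)\mid FT\text{ and }\Hom_\B(N,T)\text{ are acyclic}\}.
\]
There is a locally finite Grothendieck category $\A$ such that, for each cardinal $\mu$, the class $\GI(\A)$ is closed under $\mu$-indexed coproducts if and only if $\CC(F,N)$ is.
\end{proposition}

\begin{proof}
First glue along $N\otimes_k-:\Mod_k\to\B$, and then along $(X,V)\mapsto FX$. By Lemma~\ref{lem:glue} the result $\A$ is locally finite. Its objects are triples $(Y,X,V)$, with $X\in\B$ and vector spaces $Y,V$, equipped with maps
\[
g:Y\to FX,\qquad u:X\to N\otimes_kV .
\]
Such a triple is injective if and only if $g$ is surjective and $u$ is a split epimorphism with injective kernel. The middle components of the injective triples are exactly the objects $I\oplus(N\otimes_kV)$ with $I\in\Inj\B$.

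Let $\mathbf T=(Y,X,V)$ be a complex of injectives, and put $K=\ker g$ and $T=\ker u$. We claim that
\[
\mathbf T\in\CC(\A)\iff K\text{ and }V\text{ are acyclic and }T\in\CC(F,N).
\]
Both sides imply that $K$ and $V$ are acyclic, since $(k,0,0)$ is injective and $K=\Hom_\A((k,0,0),\mathbf T)$. So assume that they are. The degreewise split sequences
\[
0\to T\to X\to N\otimes_kV\to0,\qquad 0\to K\to Y\to FX\to0
\]
give homotopy equivalences $X\simeq T$ and $Y\simeq FT$. Thus $\mathbf T$ is acyclic if and only if $T$ and $FT$ are. For an injective triple $E=(Y_0,X_0,V_0)$, Lemma~\ref{lem:glue}(3) filters $\Hom_\A(E,\mathbf T)$ with subquotients
\[
\Hom_k(Y_0,K),\qquad\Hom_\B(X_0,T),\qquad\Hom_k(V_0,V).
\]
The outer two are acyclic. Hence all $\Hom_\A(E,\mathbf T)$ are acyclic if and only if $\Hom_\B(N,T)$ and all $\Hom_\B(I,T)$ with $I\in\Inj\B$ are acyclic. This proves the claim.

The complexes $K$, $T$ and $V$ commute with coproducts, and each $T\in\CC(F,N)$ arises from $\mathbf T=(FT,T,0)$. Now apply Lemma~\ref{lem:transfer}.
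\end{proof}

\subsection{An example with closure under products}\label{sub:ex1}

\begin{proposition}\label{prop:ex1}
There is a Grothendieck category $\A$ with $\GI(\A)=\Inj\A$ and $\sigma(\A)=\kappa$.
\end{proposition}

\begin{proof}
Let $\B=(\Mod_k)^\kappa$. For $X=(X_i)\in\B$, let $X^*$ be the quotient of $\prod_iX_i$ by the elements whose support has cardinality less than $\kappa$. It is a module over the nonzero commutative von Neumann regular ring $O=((k)_{i<\kappa})^*$. An ideal of $O$ is essential if every subset of $\kappa$ of cardinality $\kappa$ has a subset of cardinality $\kappa$ whose characteristic function lies in the ideal.

Recall that a module is \emph{singular} if all its elements have essential annihilators. Since $O$ is nonsingular, the singular modules form a localising subcategory \cite[VI.6]{St}. Let $q:\Mod_O\to\E$ be the quotient functor; then $q(O)\ne0$. Every monomorphism in $\E$ splits. Indeed, a submodule $M'\subseteq M$ is a summand of an essential submodule $M''$, and $M/M''$ is singular.

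Put $FX=q(X^*)$. This functor is exact. Lemma~\ref{lem:glue} applies, with $\mathcal X$ representing the families of finite-dimensional spaces. Let $\A=\Gl(F)$. Then $(Y,X)$ is injective if and only if $g$ is epic. So quotients of injectives are injective, and $\GI(\A)=\Inj\A$.

Let $\mu<\kappa$. The map $\bigoplus_{\xi<\mu}(X^\xi)^*\to(\coprod_{\xi<\mu}X^\xi)^*$ is injective, and we claim that its cokernel is singular. Let $x=(x_i)$ represent an element of the target, and let $|S|=\kappa$. Each $x_i$ has finite support in $\mu$. By regularity, this support is constant on some $S'\subseteq S$ of cardinality $\kappa$. The restriction of $x$ to $S'$ lies in the image, proving the claim. Thus $F$ preserves $\mu$-indexed coproducts, and $\Inj\A$ is closed under them.

Finally, let $k_i\in\B$ be $k$ in position $i$ and zero elsewhere. Then $Fk_i=0$, so $(0,k_i)$ is injective. The coproduct of these $\kappa$ objects is not injective, because $F(\coprod_ik_i)=q(O)\ne0$.
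\end{proof}

\subsection{A locally finite example}\label{sub:ex2}
Assume \eqref{eq:star}. Fix $W$ such that the system $W^{(\kappa\setminus\alpha)}$ is not null, and fix a basis $\Omega$ of $W$.

Let $D$ be the directed set of nonempty finite subsets of $\kappa$. Enlarge it to a poset $\Pi$, in which $D$ is a down-set, by adding
\begin{itemize}
\item a minimal element $z_i$ for each $i<\kappa$;
\item an element $(s,i,w)$ for each $s\in D$, each $i$ with $\max s\leq i<\kappa$, and each $w\in\Omega$. The elements less than or equal to it are $z_i$, and all $t$ and $(t,i,w)$ with $\varnothing\ne t\subseteq s$.
\end{itemize}
Put $\Lambda=k[\epsilon]/(\epsilon^2)$ and
\[
\B_0=\mathrm{Fun}(\Pi^{\mathrm{op}},\Mod_k),\qquad\B=\mathrm{Fun}(\Pi^{\mathrm{op}},\Mod_\Lambda).
\]
Each element of $\Pi$ has finitely many predecessors. So the representable projectives have finite length, and both categories are locally finite. For $M\in\B$, let $\overline M\in\B_0$ be the kernel of $\epsilon$ on $M$.

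\begin{lemma}\label{lem:poset}
\leavevmode
\begin{enumerate}
\item In $\B_0$ and in $\mathrm{Fun}(D^{\mathrm{op}},\Mod_k)$, acyclic complexes of injectives are contractible, and all complexes of injectives are K-injective.
\item The injectives of $\B$ are the summands of the objects $\Lambda\otimes_kJ$ with $J\in\Inj\B_0$. If $I\in\Inj\B$, then $\overline I\in\Inj\B_0$ and $\epsilon:I\to\overline I$ is epic.
\item Every acyclic complex of injectives in $\B$ is totally acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The radical of the projective at a vertex has finite length, with composition factors at smaller vertices. By induction, all objects of finite length have finite projective dimension. Dimension shifting and Baer's criterion show that the cycles of an acyclic complex of injectives are injective, so the complex is contractible. For the second assertion, apply this to the cone of a K-injective resolution with injective terms.

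(2) The exact functor $\Lambda\otimes_k-$ is both left and right adjoint to the faithful exact forgetful functor $\B\to\B_0$. So both functors preserve injectives, and every object of $\B$ embeds in some $\Lambda\otimes_kJ$. The last assertions are clear for $I=\Lambda\otimes_kJ$ and pass to summands.

(3) Such a complex $T$ is contractible in $\B_0$ by (1). Hence $\Hom_\B(\Lambda\otimes_kJ,T)\cong\Hom_{\B_0}(J,T)$ is acyclic.
\end{proof}

For $M\in\B_0$, define three inverse systems over $D$ by
\[
\Phi_0(M)_s=\bigoplus_{i\geq\max s,\ w\in\Omega}M(s,i,w),\qquad
\Phi_1(M)_s=M(s),\qquad
\Phi_2(M)_s=\bigoplus_{i\geq\max s,\ w\in\Omega}M(z_i).
\]
The transition maps come from the structure maps of $M$ and the inclusions of index sets. The functors $\Phi_j$ are exact and preserve colimits. The relations $s\leq(s,i,w)$ and $z_i\leq(s,i,w)$ give natural transformations $\varphi_j:\Phi_0\to\Phi_j$ for $j=1,2$, where $\varphi_2$ preserves the index $(i,w)$.

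Define $F:\B\to\Mod_k$ by
\[
FM=\bigoplus_{j=1,2}\ \bigoplus_{s\in D}\ker\Bigl(\Phi_0(\overline M)_s\oplus\Phi_j(M)_s\xrightarrow{\ (\varphi_j,\,-\epsilon)\ }\Phi_j(\overline M)_s\Bigr).
\]
It is left exact and preserves filtered colimits. For $T\in\CC(\B)$, the displayed map is surjective in each degree by Lemma~\ref{lem:poset}(2), and $\Phi_j(T)$ is acyclic. Therefore
\begin{equation}\label{eq:F}
FT\text{ is acyclic}\iff\varphi_1\text{ and }\varphi_2\text{ are quasi-isomorphisms at }\overline T .
\end{equation}

Let $N\in\B$ be the constant functor $k=\Lambda/(\epsilon)$ on $D$, extended by zero. Then $\Hom_\B(N,M)=\dlim_D\Phi_1(\overline M)$. For $T\in\CC(\B)$ and $n\in\mathbb Z$, put
\[
\Sigma_n(T)=\{i<\kappa\mid H^n(\overline T(z_i))\ne0\}.
\]

\begin{lemma}\label{lem:bounded}
Let $T\in\CC(\B)$ with $FT$ acyclic. Then $\Hom_\B(N,T)$ is acyclic if and only if every $\Sigma_n(T)$ is bounded in $\kappa$.
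\end{lemma}

\begin{proof}
The functor $\Phi_1$ preserves injectives, since its left adjoint, extension by zero, is exact. By Lemma~\ref{lem:poset}, $\Phi_1(\overline T)$ is K-injective. So $\Hom_\B(N,T)$ computes its derived limit.

By \eqref{eq:F}, $\Phi_1(\overline T)\cong\Phi_2(\overline T)$ in the derived category of inverse systems over $D$. The latter depends only on the complexes of vector spaces $\overline T(z_i)$, each of which is homotopy equivalent to its cohomology. Let $S^n$ be the tail system of the family $\bigl(W\otimes_kH^n(\overline T(z_i))\bigr)_{i<\kappa}$. Then
\[
\Phi_2(\overline T)\simeq\prod_{n\in\mathbb Z}(S^n\circ\max)[-n].
\]
Products of inverse systems are exact, so this is also a product in the derived category. The cofinality theorem for $\max:D\to\kappa$ gives
\[
H^m\Hom_\B(N,T)\cong\prod_{n\leq m}\dlim^{m-n}_{\kappa}S^n .
\]
Thus $\Hom_\B(N,T)$ is acyclic if and only if every $S^n$ is null.

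If $\Sigma_n(T)$ is bounded, then $S^n$ vanishes on a cofinal set and is null. If it is unbounded, it has order type $\kappa$. The restriction of $S^n$ to it then has a summand isomorphic to the system $W^{(\kappa\setminus\alpha)}$, so $S^n$ is not null.
\end{proof}

\begin{lemma}\label{lem:atoms}
For each $i<\kappa$, there is $T_i\in\CC(\B)$ such that $FT_i$ is acyclic and $\Sigma_n(T_i)=\{i\}$ for all $n$.
\end{lemma}

\begin{proof}
Define $M\in\B_0$ by
\[
M(z_i)=k,\qquad M(s,i,w)=k,\qquad M(s)=W\qquad(\max s\leq i,\ w\in\Omega),
\]
and by zero elsewhere. The maps $M(s,i,w)\to M(t)$ send $1$ to $w$, and the other maps between nonzero spaces are identities. Both $\varphi_1$ and $\varphi_2$ are invertible at $M$.

Let $J$ be an injective resolution of $M$ in $\B_0$. Let $T_i$ be the coproduct totalisation of
\[
(\cdots\xrightarrow{\ \epsilon\ }\Lambda\xrightarrow{\ \epsilon\ }\Lambda\xrightarrow{\ \epsilon\ }\cdots)\otimes_kJ .
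\]
The first factor is contractible over $k$, so $T_i$ is acyclic. By Lemma~\ref{lem:poset}, $T_i\in\CC(\B)$. Moreover, $\overline{T_i}\cong\coprod_{n\in\mathbb Z}J[n]$ is quasi-isomorphic to $\coprod_nM[n]$. This gives $\Sigma_n(T_i)=\{i\}$, and $FT_i$ is acyclic by \eqref{eq:F}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:D}}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
(1) This is Proposition~\ref{prop:ex1}, since products of injectives are injective.

(2) Let $\A$ be locally finitely generated with $\sigma(\A)=\kappa$. As $\kappa$ is uncountable, $\A$ is locally Noetherian by Lemma~\ref{lem:transfer}. Proposition~\ref{prop:holim} gives \eqref{eq:star}.

Conversely, assume \eqref{eq:star}, and take $\B$, $F$ and $N$ as in Subsection~\ref{sub:ex2}. By Lemma~\ref{lem:poset}(3), the complexes $T\in\CC(\B)$ with $FT$ acyclic are closed under coproducts. Each $\Sigma_n$ takes coproducts to unions. Since $\kappa$ is regular, Lemma~\ref{lem:bounded} shows that $\CC(F,N)$ is closed under coproducts of fewer than $\kappa$ objects. It contains the complexes $T_i$ of Lemma~\ref{lem:atoms}, but not $\coprod_{i<\kappa}T_i$. Proposition~\ref{prop:realise} now gives a locally finite $\A$ with $\sigma(\A)=\kappa$.

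(3) Let $\kappa=\aleph_n$. By Mitchell's theorem \cite{Mi}, the constant system $k$ has projective dimension exactly $n+1$ among inverse systems of $k$-vector spaces over $\kappa$. So $\dlim^{n+1}$ is a nonzero right exact functor, and it is nonzero on some coproduct of representable systems. Such a coproduct is a tail system, which proves \eqref{eq:star}.

For weakly compact $\kappa$, condition \eqref{eq:star} fails by Lemma~\ref{lem:wc}.

Finally, assume $V=L$ and let $\kappa$ not be weakly compact. By \cite[\S3.3]{BLH}, there is a nontrivial coherent family of $k$-valued functions on $\kappa$; that is, $\dlim^1_{\alpha<\kappa}k^{(\alpha)}\ne0$. The sequence \eqref{eq:tail} then gives $\dlim^2_{\alpha<\kappa}k^{(\kappa\setminus\alpha)}\ne0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge University Press, 1994.

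\bibitem{AS} M.~Auslander and S.~O.~Smal\o, \emph{Preprojective modules over Artin algebras}, J. Algebra \textbf{66} (1980), 61--122.

\bibitem{BK} D.~J.~Benson and H.~Krause, \emph{Complexes of injective $kG$-modules}, Algebra Number Theory \textbf{2} (2008), 1--30.

\bibitem{BLH} J.~Bergfalk and C.~Lambie-Hanson, \emph{The cohomology of the ordinals I: Basic theory and consistency results}, arXiv:1902.02736.

\bibitem{EM} P.~C.~Eklof and A.~H.~Mekler, \emph{Almost free modules: Set-theoretic methods}, revised ed., North-Holland, 2002.

\bibitem{ElB} R.~El~Bashir, \emph{Covers and directed colimits}, Algebr. Represent. Theory \textbf{9} (2006), 423--430.

\bibitem{En} E.~E.~Enochs, \emph{Injective and flat covers, envelopes and resolvents}, Israel J. Math. \textbf{39} (1981), 189--209.

\bibitem{EGOT} E.~Enochs, J.~R.~Garc\'\i a Rozas, L.~Oyonarte and B.~Torrecillas, \emph{Gorenstein flat precovers and Gorenstein injective preenvelopes in Grothendieck categories}, Ark. Mat. \textbf{57} (2019), 55--83.

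\bibitem{EJ} E.~E.~Enochs and O.~M.~G.~Jenda, \emph{Gorenstein injective and projective modules}, Math. Z. \textbf{220} (1995), 611--633.

\bibitem{EG} S.~Estrada and J.~Gillespie, \emph{Accessibility and Gorenstein injective envelopes}, arXiv:2605.02634.

\bibitem{HLZ} Y.~Hua, S.-J.~Li and C.~Zhang, \emph{On the existence of Gorenstein injective covers}, arXiv:2610.18620.

\bibitem{Ia} A.~Iacob, \emph{The class of Gorenstein injective modules is covering if and only if it is closed under direct limits}, preprint, 2024.

\bibitem{Je} C.~U.~Jensen, \emph{Les foncteurs d\'eriv\'es de $\varprojlim$ et leurs applications en th\'eorie des modules}, Lecture Notes in Math. 254, Springer, 1972.

\bibitem{Ka} A.~Kanamori, \emph{The higher infinite}, 2nd ed., Springer, 2003.

\bibitem{Kr05} H.~Krause, \emph{The stable derived category of a Noetherian scheme}, Compos. Math. \textbf{141} (2005), 1128--1162.

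\bibitem{Kr12} H.~Krause, \emph{Approximations and adjoints in homotopy categories}, Math. Ann. \textbf{353} (2012), 765--781.

\bibitem{Mi} B.~Mitchell, \emph{The cohomological dimension of a directed set}, Canad. J. Math. \textbf{25} (1973), 233--238.

\bibitem{Ne} A.~Neeman, \emph{Some adjoints in homotopy categories}, Ann. of Math. (2) \textbf{171} (2010), 2143--2155.

\bibitem{SS} J.~\v Saroch and J.~\v S\v tov\'\i\v cek, \emph{Singular compactness and definability for $\Sigma$-cotorsion and Gorenstein modules}, Selecta Math. (N.S.) \textbf{26} (2020), Paper No.~23.

\bibitem{St} B.~Stenstr\"om, \emph{Rings of quotients}, Grundlehren Math. Wiss. 217, Springer, 1975.

\bibitem{We} C.~A.~Weibel, \emph{An introduction to homological algebra}, Cambridge Stud. Adv. Math. 38, Cambridge University Press, 1994.

\end{thebibliography}
\end{document}
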